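# The exact rate of equidistribution of expanding horospheres in SO(d)\SL_d(ℝ)/SL_d(ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druţu and Peyerimhoff proved that the maximally singular closed horospheres of volume $\asymp R^d$ in $SO(d)\backslash SL_d(\mathbb R)/SL_d(\mathbb Z)$ associated with primitive vectors equidistribute at rate $R^{-d/4}$ against functions with bounded gradient. For every $d\ge3$ we improve this to $R^{-(d+1)/2}$ and prove a matching lower bound for every $R$. We also determine the optimal exponent for every Hölder class $C^\alpha$. It equals $\min\{d\alpha,\frac{d-1}2+\alpha,d-\Theta\}$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta$.

## 1. Introduction

### 1.1 Setting

Fix $d\ge3$. Let $G=SL_d(\mathbb R)$ and $K=SO(d)$. Let $X=G/SL_d(\mathbb Z)$ be the space of unimodular lattices, with invariant probability measure $\mu$, and let $\mathcal M=K\backslash X$. We identify functions on $\mathcal M$ with $K$-invariant functions on $X$. The Hilbert–Schmidt norm on $\mathfrak g=\mathfrak{sl}_d(\mathbb R)$ gives a right-invariant metric on $G$, and hence metrics on $X$ and $\mathcal M$.

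Let $H\cong SL_{d-1}(\mathbb R)\ltimes\mathbb R^{d-1}$ be the stabilizer of $e_d$, and let $\nu_{e_d}$ be the $H$-invariant probability measure on the orbit $H\mathbb Z^d\subset X$. For $v=ge_d$ put $\nu_v=g_*\nu_{e_d}$. This measure lives on the lattices that contain $v$ as a primitive vector.

The image $\nu_R$ of $\nu_{Re_d}$ in $\mathcal M$ is the normalized volume on the projection of the horosphere $\{Q:Q(e_d)=R^2\}$ in the space of quadratic forms, because that volume is $H$-invariant. In the notation of [DP] this projection is $\pi(\mathcal H_r(t))$, with
$$R=\exp\Big(\tfrac t2\sqrt{\tfrac{d-1}d}\Big).$$

### 1.2 Previous results

Druţu and Peyerimhoff [DP, §1.3] proved that for $f\in C^1(\mathcal M)\cap L^2(\mathcal M)$ and all large $R$,
$$|\nu_R(f)-\mu(f)|\ll(\|f\|_2+\|\nabla f\|_\infty)\,R^{-d/4}.\tag{1.1}$$
For continuous $f\in L^2$ they obtained $R^{-d/2+\varepsilon}$, but only at some $R$ in each of a family of short intervals. I know of no published improvement of these bounds for $d\ge3$.

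Two related results should be compared with them. Edwards' theorem [E] gives $R^{-d/(2d-2)+\varepsilon}$ for smooth functions on the torus fibres of the horosphere; see [DP, §1.3]. Kelmer's mean square bound for lattice points [K], inserted into the argument of [DP], would give $O_f(R^{-(d+1)/4+\varepsilon})$ for compactly supported $f\in C^1$.

The case $d=2$ is classical and is not treated here. There Zagier [Z] and Sarnak [Sa] obtained $o(R^{-1})$ for smooth compactly supported $f$, and Zagier showed that the bound $O(R^{-3/2+\varepsilon})$ is equivalent to the Riemann hypothesis.

### 1.3 New results

**Theorem 1.** For every $R\ge2$ and every Lipschitz function $f$ on $\mathcal M$, bounded or not,
$$|\nu_R(f)-\mu(f)|\le C_d\operatorname{Lip}(f)\,R^{-(d+1)/2}.$$
This is optimal for every $R\ge 2$: the Wasserstein distance satisfies
$$\mathcal W_1(\nu_R,\mu)\asymp_d R^{-(d+1)/2}.$$

This more than doubles the exponent in (1.1), under weaker hypotheses. The lower bound is attained by smooth functions with $\|f\|_\infty+\|\nabla f\|_\infty\le1$, so the exponent is also optimal for the norm in (1.1).

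For $\alpha=N+\theta$, with $N\ge0$ an integer and $0<\theta\le1$, put
$$\|f\|_{C^\alpha}=\sup_{L\in X}\big\|Z\mapsto f(e^ZL)\big\|_{C^{N,\theta}(\{Z\in\mathfrak g:\,|Z|\le1\})},$$
$$D_\alpha(R)=\sup\{|\nu_R(f)-\mu(f)|:\ f\text{ is $K$-invariant},\ \|f\|_{C^\alpha}\le1\}.$$
Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta$.

**Theorem 2.** Let $\alpha>0$ and $R\ge2$.

(a) With constants depending only on $d$ and $\alpha$,
$$D_\alpha(R)\asymp\begin{cases}R^{-d\alpha}&\text{if }\alpha<\frac12,\\ R^{-d/2}\log R&\text{if }\alpha=\frac12,\\ R^{-\frac{d-1}2-\alpha}&\text{if }\frac12<\alpha\le\frac{d-1}2\ \text{ or }\ \frac12<\alpha<\frac{d+1}2-\Theta.\end{cases}$$

(b) If $\alpha\ge\frac{d+1}2-\Theta$, then $D_\alpha(R)\ll_\varepsilon R^{\Theta-d+\varepsilon}$.

(c) For each nontrivial zero $\rho$ of $\zeta$ there is $f\in C_c^\infty(\mathcal M)$ with
$$\limsup_{R\to\infty}R^{d-\operatorname{Re}\rho}\,|\nu_R(f)-\mu(f)|>0.$$

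Thus the optimal exponent for $C^\alpha$ is $\min\{d\alpha,\frac{d-1}2+\alpha,d-\Theta\}$. In particular, the rate $R^{-d/2+\varepsilon}$ that [DP] obtain at selected radii holds at all radii, uniformly on the unit ball of $C^\alpha$, exactly when $\alpha\ge\frac12$.

The method also gives the sharp rate without $K$-invariance, that is, for translates of the closed $H$-orbit in $X$.

**Theorem 3.** For $0<\alpha<d-1$ and $|v|\ge1$,
$$\sup\{|\nu_v(f)-\mu(f)|:\ f:X\to\mathbb R,\ \|f\|_{C^\alpha}\le1\}\asymp|v|^{-\alpha}.$$

All three theorems are unconditional. A proof of the Riemann hypothesis has recently been announced; see the account in [F]. Nothing here relies on it. Granting it, one may put $\Theta=\frac12$ throughout.

### 1.4 Method and credit

As in [DP], Rogers' second moment formula is a key input. We apply it to derivatives of $f$ after passing to the dual lattice by Poisson summation.

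The Mellin transform and functional equation are used as in Zagier [Z] and Sarnak [Sa]; see [CC] for a symplectic version. The exponent $d-\Theta$ for very smooth functions is what their method predicts. The main work here is to obtain the exact dependence on regularity, uniformly in the cusp, together with the lower bounds. Lemma 5.2 uses a product over sign changes of square roots, a device familiar from work on lattice points in thin annuli [HR].

We write $e(x)=e^{2\pi ix}$ and $\hat\phi(\xi)=\int\phi(x)e(-x\cdot\xi)\,dx$, and we denote the Möbius function by $\operatorname{mob}$. Radial functions on $\mathbb R^d$ are identified with their profiles. Implied constants may depend on $d$ and $\alpha$.

## 2. The horospherical transform

Let $L_{\rm pr}$ be the set of primitive vectors of $L$, and let $L^*$ be the dual lattice. Put
$$E\phi(L)=\sum_{v\in L_{\rm pr}}\phi(v),\qquad Pf(v)=\nu_v(f),\qquad f^*(L)=f(L^*).$$
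Duality is induced by $g\mapsto(g^{\top})^{-1}$. It is a $\mu$-preserving isometry of $X$ that fixes $\mathbb Z^d$ and commutes with $K$.

Unfolding to $G/(H\cap SL_d(\mathbb Z))$, which fibres over $G/H=\mathbb R^d\setminus\{0\}$, gives
$$\mu(f\cdot E\phi)=\frac1{\zeta(d)}\int_{\mathbb R^d}\phi\,Pf.\tag{2.1}$$
This holds for nonnegative Borel $f,\phi$, and hence whenever $\int|\phi|\,P|f|<\infty$. The constant is fixed by the case $f=1$, which is Siegel's formula [Si].

Rogers' formula [R, Theorem 5] states that for $d\ge3$ and bounded, compactly supported Borel functions $\phi,\psi$,
$$\mu(E\phi\cdot E\psi)=\mu(E\phi)\mu(E\psi)+\frac1{\zeta(d)}\int(\phi(v)+\phi(-v))\psi(v)\,dv.\tag{2.2}$$
Comparing (2.1) and (2.2), we obtain for every such $\phi$ that is even
$$P(E\phi)=\mu(E\phi)+2\phi\quad\text{almost everywhere}.\tag{2.3}$$

**Lemma 2.1.** Let $f\in L^2(\mu)$ with $\mu(f)=0$. Then
$$\|Pf\|_{L^2(\mathbb R^d)}\le\sqrt{2\zeta(d)}\,\|f\|_2.\tag{2.4}$$
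The series $Sf(v)=\sum_{k\ge1}k^{-d}Pf(v/k)$ converges in $L^2(\mathbb R^d)$, and
$$Pf(v)=\sum_{k\ge1}\operatorname{mob}(k)k^{-d}Sf(v/k),\qquad Sf=\widehat{S(f^*)}.\tag{2.5}$$

*Proof.* By (2.1) and (2.2), $P|f|$ is locally integrable. For bounded, compactly supported $\phi$,
$$\Big|\int\phi\,Pf\Big|=\zeta(d)\,\big|\mu\big(f\cdot(E\phi-\mu(E\phi))\big)\big|\le\sqrt{2\zeta(d)}\,\|f\|_2\|\phi\|_2.$$
This proves (2.4). The $k$-th term of $Sf$ has norm $k^{-d/2}\|Pf\|_2$, which is summable because $d\ge3$. Möbius inversion gives the first identity in (2.5).

Let $\phi$ be a Schwartz function. Apply (2.1) to each $\phi(k\,\cdot)$ and use $\mu(f)=0$ for the zero vector. This gives
$$\zeta(d)\int_Xf(L)\sum_{v\in L}\phi(v)\,d\mu(L)=\int\phi\,Sf.$$
The convergence is absolute, since $P|f|$ is a constant plus an $L^2$ function. Poisson summation replaces the inner sum by $\sum_{w\in L^*}\hat\phi(w)$. Hence $\int\phi\,Sf=\int\hat\phi\,S(f^*)$. ∎

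## 3. Regular functions

Let $h(L)=1+\operatorname{dist}(L,\mathbb Z^d)$, so that $h^*=h$. We claim that
$$h\in L^2(\mu),\qquad\nu_v(h)\ll1+\big|\log|v|\big|.\tag{3.1}$$
Let $\lambda_1(L)$ be the length of a shortest nonzero vector of $L$. By Minkowski's theory, $L$ has a basis of vectors of length $\ll\lambda_1(L)^{1-d}$. Therefore $h\ll1+\log^+(1/\lambda_1)$. Siegel's formula gives $\mu(\lambda_1<\varepsilon)\ll\varepsilon^d$, so $h\in L^2(\mu)$.

Under $\nu_{e_d}$, the projection $L'$ of $L$ to $e_d^\perp$ is a Haar random unimodular lattice of rank $d-1$, and $\lambda_1(L)\ge\min(1,\lambda_1(L'))$. Thus $\nu_{e_d}(h)<\infty$. Finally, $h(gL)\le h(L)+\operatorname{dist}(g,1)$, and $v=ge_d$ for some $g$ with $\operatorname{dist}(g,1)\ll1+|\log|v||$. This proves (3.1).

For $Y\in\mathfrak g$ put $Yf(L)=\frac d{dx}f(e^{xY}L)|_{x=0}$. For $T\ge1$, call a smooth function $f$ on $X$ **$T$-regular** if $\mu(f)=0$ and
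$$|Y_1\cdots Y_nf|\le T^nh\qquad(0\le n\le d+1,\ |Y_i|\le1).$$
In that case $f^*$ is also $T$-regular. Each $Y_1\cdots Y_nf$ has mean zero and $L^2$ norm $O(T^n)$.

For such $f$ and $n\le d+1$ we have
$$|v|^n\,|\nabla^nPf(v)|\ll\sum_{\mathcal Y}|P(\mathcal Yf)(v)|,\tag{3.2}$$
where $\mathcal Y$ runs over the words of length at most $n$ in a fixed orthonormal basis of $\mathfrak g$. To see this, write $v=rv_0$ with $|v_0|=1$. Choose a smooth map $x\mapsto g(x)\in G$ near $0\in\mathbb R^d$ with $g(0)=1$ and $g(x)v_0=v_0+x$. Conjugation by $K$ makes this choice uniform in $v_0$. Now differentiate $Pf(v+rx)=\nu_v(f(g(x)\,\cdot))$ at $x=0$, which is permitted by (3.1).

Let $\eta$ be a smooth radial function on $\mathfrak g$, supported in $|Y|\le\frac12$, with $\int\eta=1$. Define
$$\mathcal A_Tf(L)=\int_{\mathfrak g}\eta(Y)f(e^{Y/T}L)\,dY.$$
This operator preserves means and $K$-invariance. It is convolution with a smooth bump of width $1/T$ on $G$. Moving derivatives onto the bump gives, for $|Y_i|\le 1$,
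$$|Y_1\cdots Y_n\mathcal A_Tf(L)|\ll_nT^n\sup_{|Z|\le1/T}|f(e^ZL)|.\tag{3.3}$$
The same holds for functions on $G$. In particular,
$$\|\mathcal A_Tb\|_{C^\alpha}\ll T^\alpha\|b\|_\infty\tag{3.4}$$
for bounded Borel functions $b$.

**Lemma 3.1.** Let $\mu(f)=0$. Suppose that $\|f\|_{C^\alpha}\le1$, or that $\alpha=1$ and $\operatorname{Lip}(f)\le1$. Then
$$f=\sum_{T=1,2,4,\dots}T^{-\alpha}f_T$$
uniformly, where each $f_T$ is a bounded multiple of a $T$-regular function. Except for $T=1$ in the Lipschitz case, we have $|Y_1\cdots Y_nf_T|\ll_n T^n$ without the factor $h$. If $f$ is $K$-invariant, so is each $f_T$.

*Proof.* Write $\alpha=N+\theta$, and choose $\eta$ with vanishing moments of orders $1,\dots,N$. Put
$$f_1=\mathcal A_1f,\qquad f_T=T^\alpha(\mathcal A_T-\mathcal A_{T/2})f\quad(T\ge2).$$
The series telescopes and converges uniformly to $f$. The bounds on $f_1$ follow from (3.3), since $|f|\ll h$ in the Lipschitz case.

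Let $T\ge2$ and fix $L$. Write $f(gL)=p(g)+q(g)$, where $p(e^Z)$ is the Taylor polynomial of degree $N$ of $f(e^ZL)$ at $Z=0$. Then $|q(e^Z)|\ll|Z|^\alpha$ for $|Z|\le1$. By (3.3), the $n$-th derivatives of $(\mathcal A_T-\mathcal A_{T/2})q$ at the identity are $O(T^{n-\alpha})$.

For $0\le\tau\le1$ and $g$ near the identity, the function
$$(\tau,g)\longmapsto\int\eta(Y)p(e^{\tau Y}g)\,dY-p(g)$$
has uniformly bounded derivatives of each order. By the moment conditions it vanishes to order $N+1$ at $\tau=0$. So the derivatives of $(\mathcal A_T-\mathcal A_{T/2})p$ at the identity are $O(T^{-N-1})=O(T^{-\alpha})$. ∎

## 4. Upper bounds in Theorems 1 and 2

From now on $s=\sigma+it$. We use the mean value theorem for Dirichlet series [MV],
$$\int_{-U}^U\Big|\sum_ka_kk^{it}\Big|^2dt\ll\sum_k(U+k)|a_k|^2.\tag{4.1}$$
We also use Littlewood's bound: for $\beta>\Theta$ and $\varepsilon>0$,
$$1/\zeta(z)\ll_{\beta,\varepsilon}(1+|\operatorname{Im}z|)^\varepsilon\qquad(\operatorname{Re}z\ge\beta).$$
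This is trivial if $\Theta=1$. Otherwise it is [T, §14.2], with $\frac12$ replaced by $\Theta$. Together these give
$$\int_{-U}^U|\zeta(\beta+it)|^{-2}dt\ll_\beta U\qquad(\beta>\Theta,\ U\ge1).\tag{4.2}$$
Indeed, let $z=\beta+it$ with $|t|\le U$. Shifting the contour slightly to the left of $0$ gives
$$\sum_k\operatorname{mob}(k)k^{-z}e^{-k/U}=\frac1{2\pi i}\int_{\operatorname{Re}w=2}\frac{\Gamma(w)U^w}{\zeta(z+w)}\,dw=\frac1{\zeta(z)}+O_\beta(1).$$
Now apply (4.1), using $\beta>\frac12$.

**Proposition 4.1.** Let $f$ be $K$-invariant and $T$-regular. Then
$$|\nu_R(f)|\ll_\sigma T^{-(d-1)/2}(T/R)^\sigma\qquad\text{for }\tfrac d2\le\sigma<d-\Theta.\tag{4.3}$$
If $T\le R$, then also
$$|\nu_R(f)|\ll R^{1-d}T^{d/2-1}+R^{1/2-d}T^{d/2}.\tag{4.4}$$

*Proof.* Let $F,F^*,u,u^*$ be the radial profiles of $Pf$, $P(f^*)$, $Sf$, $S(f^*)$. By (3.1) they are continuous and $O(1+|\log r|)$. In particular, the first identity in (2.5) holds pointwise.

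*Step 1: the Mellin transform on the dual side.* Let $D=r\,\frac d{dr}$. By (3.1), (3.2) and (2.4), for $n\le d+1$,
$$|D^nF^*(r)|\ll T^n(1+|\log r|),\qquad\int_0^\infty|D^nF^*(r)|^2r^{d-1}dr\ll T^{2n}.$$
Use the first bound on $(0,1)$ and the second on $(1,\infty)$. It follows that $r^\beta D^nF^*$ has norm $O_\beta(T^n)$ in $L^2(dr/r)$ for $0<\beta\le d/2$, and also in $L^1(dr/r)$ for $0<\beta<d/2$.

Hence
$$M(z)=\int_0^\infty F^*(r)r^{z-1}dr$$
is holomorphic for $0<\operatorname{Re}z<d/2$, and is $O_T(|z|^{-d-1})$ on closed substrips. On $\operatorname{Re}z=d/2$ we define it by Plancherel's theorem. That theorem, applied with $n=0$ and $n=d+1$, gives
$$\int_{\mathbb R}|M(\beta+it)|^2(1+|t|/T)^{2d+2}dt\ll_\beta1\qquad(0<\beta\le d/2).\tag{4.5}$$

*Step 2: the functional equation.* For $d/2\le\sigma<d$ put
$$\gamma(s)=\pi^{d/2-s}\frac{\Gamma(s/2)}{\Gamma((d-s)/2)},\qquad B(s)=\gamma(s)\zeta(s)M(d-s).$$
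Stirling's formula gives $|\gamma(s)|\ll(1+|t|)^{\sigma-d/2}$, and $\zeta(s)$ is bounded because $\sigma\ge\frac32$. So (4.5) implies
$$\int_{\mathbb R}|B(s)|^2(1+|t|/T)^2dt\ll_\sigma T^{2\sigma-d}.\tag{4.6}$$
In particular, $B$ is integrable on each of these vertical lines.

Let $\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be radial, with Mellin transform $\tilde\phi$. The Mellin transform of $\hat\phi$ is $\gamma(s)\tilde\phi(d-s)$ for $0<\sigma<d$, by the classical formula for the Fourier transform of $|x|^{s-d}$ [SW, Ch. IV, §4]. The Mellin transform of $u^*$ at $d-s$ is $\zeta(s)M(d-s)$. Thus (2.5) and Parseval's identity give
$$\int_0^\infty\phi\,u\,r^{d-1}dr=\int_0^\infty\hat\phi\,u^*r^{d-1}dr=\frac1{2\pi}\int_{\mathbb R}\tilde\phi(d-s)B(s)\,dt.$$
Since $\phi$ is arbitrary,
$$u(r)=\frac1{2\pi}\int_{\mathbb R}B(s)r^{-s}dt\qquad(d/2\le\sigma<d).\tag{4.7}$$

We record one consequence of (4.6). Suppose that a function $\Delta$ satisfies $\int_{-U}^U|\Delta|^2\le c\,(U+J)$ for all $U\ge1$. Dyadic summation gives $\int|\Delta|^2(1+|t|/T)^{-2}dt\ll c\,(T+J)$. By Cauchy–Schwarz,
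$$\int_{\mathbb R}|B(s)\Delta(t)|\,dt\ll_\sigma T^{\sigma-d/2}\sqrt{c\,(T+J)}.\tag{4.8}$$

*Step 3: proof of (4.3).* For $d/2\le\sigma<d-1$, inserting (4.7) into (2.5) gives
$$F(R)=\frac1{2\pi}\int_{\mathbb R}\frac{B(s)}{\zeta(d-s)}R^{-s}dt.\tag{4.9}$$
By the decay of $M$ and Littlewood's bound, the line can be shifted to any $\sigma<d-\Theta$ to the right of this range. Now (4.2) and (4.8) give (4.3).

*Step 4: proof of (4.4).* For $J=1,2,4,\dots$ let
$$F_J=\sum_{J\le k<2J}\operatorname{mob}(k)k^{-d}u(R/k).$$
Apply (4.7) and (4.8) with $\Delta(t)=\sum_{J\le k<2J}\operatorname{mob}(k)k^{s-d}$. By (4.1) we may take $c\ll J^{1+2\sigma-2d}$. Hence, for $d/2\le\sigma<d$,
$$|F_J|\ll_\sigma(JT/R)^\sigma\,T^{-d/2}\big(T^{1/2}J^{1/2-d}+J^{1-d}\big).$$
Take $\sigma=d-\frac14$ if $J\le R/T$, and $\sigma=d/2$ otherwise. Both powers of $J$ are positive in the first case and negative in the second. So the sum over $J$ is bounded by a constant times the right side at $J=R/T$. This is (4.4). ∎

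**Proof of the upper bounds.** Subtract the mean from $f$, normalize, and apply Lemma 3.1. We must bound $\sum_TT^{-\alpha}|\nu_R(f_T)|$. The case $\sigma=d/2$ of (4.3) reads
$$|\nu_R(f_T)|\ll T^{1/2}R^{-d/2}.\tag{4.10}$$

If $\alpha\le\frac12$, use (4.10) for $T\le R^d$ and $\|f_T\|_\infty\ll1$ for $T>R^d$. The sum is $O(R^{-d\alpha})$ if $\alpha<\frac12$, and $O(R^{-d/2}\log R)$ if $\alpha=\frac12$.

If $\alpha>\frac12$, then (4.10) shows that the terms with $T>R$ contribute $O(R^{-(d-1)/2-\alpha})$. The terms with $T\le R$ satisfy the same bound in the following two cases.

- If $\alpha<\frac{d+1}2-\Theta$, use (4.3) with $\frac{d-1}2+\alpha<\sigma<d-\Theta$.
- If $\alpha=\frac{d-1}2$, then (4.4) bounds their sum by
$$\sum_{T\le R}\big(R^{1-d}T^{-1/2}+R^{1/2-d}T^{1/2}\big)\ll R^{1-d}.$$

Since $\Theta\le1$, these two cases cover the last line of Theorem 2(a). They include $\alpha=1$ for every $d\ge3$, which gives the upper bound in Theorem 1.

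For Theorem 2(b), use (4.3) with $\sigma=d-\Theta-\varepsilon$ for all $T$. ∎

## 5. Lower bounds in Theorems 1 and 2

In this section the kernel $\eta$ of $\mathcal A_T$ is nonnegative.

### 5.1 The volume bound

Let $T=CR^d$ with $C$ large. Let $b$ be the indicator function of the set of lattices that have no primitive vector $v$ with $\big||v|-R\big|\le R/T$. By Siegel's formula, $\mu(b)\ge\frac12$.

For $|Y|\le\frac12$ we have $|e^{Y/T}v-v|\le|v|/T$, so $\nu_R(\mathcal A_Tb)=0$. By (3.4),
$$D_\alpha(R)\gg R^{-d\alpha}\qquad\text{for all }\alpha>0,\ R\ge2.$$
This settles $\alpha<\frac12$. It also allows us to assume that $R$ is large in the remaining cases.

### 5.2 A resonant function of the dual lattice

Fix a nonzero $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$. Put $\delta=1/(10^4d)$. For $1\le W\le R^\delta$ define
$$\phi(x)=W^{-d/2}\,\psi(|x|/W)\,e\big(R|x|-\tfrac{d-1}8\big),\qquad\Phi=E\phi,\qquad A=W^{1/2}R^{-(d-1)/2}.$$
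All estimates below are uniform in $W$, and $o(1)$ refers to $R\to\infty$.

**Lemma 5.1.** For large $R$ and almost every $v$ with $\big||v|-R\big|\le1/(12W)$,
$$\operatorname{Re}P\big(\Phi^*-\mu(\Phi)\big)(v)\gg A.$$

*Proof.* By the standard Bessel asymptotics, the Fourier transform of surface measure on the unit sphere has profile
$$j(x)=2\operatorname{Re}\big[a(x)\,e(-x+\tfrac{d-1}8)\big].$$
Here $a^{(n)}(x)\ll_n(1+x)^{-(d-1)/2-n}$ for $x\ge0$, and $a(x)\sim x^{-(d-1)/2}$ as $x\to\infty$. We have
$$\hat\phi(r)=W^{d/2}\int\psi(y)y^{d-1}e\big(RWy-\tfrac{d-1}8\big)\,j(Wry)\,dy.$$
Integration by parts gives
$$\hat\phi(r)\ll_nW^{d/2}(1+Wr)^{-(d-1)/2}(1+W|r-R|)^{-n}.$$
Since $1+WR\le(1+Wr)(1+W|r-R|)$, it follows that
$$|\hat\phi(r)|\ll A\,(1+W|r-R|)^{-2}\qquad(r\ge0).\tag{5.1}$$
For $|r-R|\le1/(12W)$, the leading term gives
$$\operatorname{Re}\hat\phi(r)=A\Big(\int\psi(y)y^{(d-1)/2}\cos\big(2\pi W(R-r)y\big)\,dy+o(1)\Big)\gg A,\tag{5.2}$$
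because the cosine is at least $\frac12$.

By (2.3) and (2.5), for almost every $v$ and with $r=|v|$,
$$P\big(\Phi^*-\mu(\Phi)\big)(v)=2\sum_{k,n\ge1}\operatorname{mob}(k)k^{-d}\,\hat\phi(nr/k).$$
The terms with $n=k$ sum to $2\hat\phi(r)/\zeta(d)$. We bound the others by (5.1).

- If $k\le\sqrt R$ and $n\ne k$, then $|nr/k-R|\gg|n-k|\sqrt R$. These terms contribute $O(A/R)$.
- For each $k$ we have $\sum_n|\hat\phi(nr/k)|\ll Ak$. So the terms with $k>\sqrt R$ contribute $\ll A\sum_{k>\sqrt R}k^{1-d}\ll AR^{-1/2}$.

The lemma now follows from (5.2). ∎

The function $\Phi$ need not be bounded, so we must truncate it.

**Lemma 5.2.**
$$\lim_{\Lambda\to\infty}\ \limsup_{R\to\infty}\ \sup_{1\le W\le R^\delta}\big\|\Phi\,\mathbf 1_{|\Phi|>\Lambda}\big\|_2=0.$$

For $W=1$ the required estimate is immediate from $|\Phi|\le E\psi\in L^2(\mu)$. Larger $W$ are needed only for the logarithm at $\alpha=\frac12$.

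*Proof.* Put $\omega(w)=w_1w_2/|w|$ and $\omega(0)=0$. Let $V(L)$ be the set of $w\in L_{\rm pr}/\{\pm1\}$ with $|w|\le3W$. Fix $\varepsilon>0$ and a compact set $\Omega\subset G$ with $\mu(\Omega\mathbb Z^d)\ge1-\varepsilon$. Call $L$ *good* if $L\in\Omega\mathbb Z^d$ and
$$|\omega(w^1)+\omega(w^2)-\omega(w^3)-\omega(w^4)|\ge R^{-1/6}\tag{5.3}$$
whenever $w^1,\dots,w^4\in V(L)$ and the multisets $\{w^1,w^2\}$ and $\{w^3,w^4\}$ differ. Otherwise call $L$ *bad*.

*Step 1: the bad lattices have measure at most $\varepsilon+o(1)$.* Write $L=g\mathbb Z^d$ with $g\in\Omega$. Vectors in $V(L)$ have the form $gm$ with $|m|\ll_\Omega W$, so there are $O_\Omega(W^{4d})$ integer quadruples to consider.

Fix one of them. After collecting terms, the expression in (5.3) is $\sum_{i=1}^nc_i\,\omega(gm_i)$. Here $2\le n\le4$, each $c_i\in\{\pm1,\pm2\}$, and the $m_i$ are pairwise non-proportional. Consider
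$$p(g)=\prod_{\epsilon\in\{\pm1\}^n}\Big[\prod_{l=1}^n|gm_l|\cdot\sum_{i=1}^n\epsilon_ic_i\,\omega(gm_i)\Big].$$
Formally changing the sign of one $|gm_l|$ permutes the brackets. So $p$ is a polynomial with integer coefficients in the entries of $g$. It is homogeneous of degree $2^n(n+1)\le80$.

We check that $p\not\equiv0$. Each bracket is real analytic on the connected set of real $d\times d$ matrices with all $gm_i\ne0$. If $p$ vanished identically, then so would one of the sums $\sum\epsilon_ic_i\,\omega(gm_i)$, and by continuity it would vanish on all matrices. Near a matrix with kernel $\mathbb Rm_1$, the terms with $i\ge2$ are smooth. This would force $\omega$ to be smooth at $0$, which is false.

The Remez inequality of Brudnyi and Ganzburg [BG] states that a nonzero polynomial $p$ of degree at most $k$ on a ball $\mathcal B$ satisfies
$$\operatorname{vol}\{x\in\mathcal B:|p(x)|\le\lambda\sup\nolimits_{\mathcal B}|p|\}\ll\lambda^{1/k}\operatorname{vol}\mathcal B,$$
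with a constant depending only on the dimension. Take a ball $\mathcal B$ of matrices centred at $0$ and containing $\Omega$. Then $\sup_{\mathcal B}|p|\gg1$, since the coefficients of $p$ are integers.

If (5.3) fails, then $|p(g)|\ll_\Omega W^{80}R^{-1/6}$. By homogeneity the same bound holds on the segment from $0$ to $g$. The Haar measure of a subset of $G$ is proportional to the volume of the union of these segments. So the set of such $g\in\Omega$ has measure $O_\Omega(WR^{-1/480})$. Summing over quadruples gives $O_\Omega(W^{4d+1}R^{-1/480})=o(1)$.

*Step 2: moments along short unipotent segments.* Let $n_x=1+xE_{12}\in G$ and $\tau=R^{-2/3}$. We have
$$|n_xw|=|w|+x\,\omega(w)+O(x^2|w|)\qquad(0\le x\le\tau).$$
Hence, for good $L$ and $0\le x\le\tau$,
$$\Phi(n_xL)=Z_L(x)+O_\Omega(W^{d/2+1}R^{-1/3}),\qquad Z_L(x)=\sum_{w\in V(L)}2\phi(w)\,e(R\omega(w)x).$$
The error is $o(1)$.

Let $q=2E(|\phi|^2)$, and let $\langle\cdot\rangle$ denote the average over $x\in[0,\tau]$. Expand $|Z_L|^2$ and $|Z_L|^4$. By (5.3), each off-diagonal exponential has average $O(R^{-1/6})$. For $|Z_L|^2$ this uses (5.3) with $w^2=w^4$. Also $\sum_{V(L)}|\phi(w)|\ll_\Omega W^{d/2}$. Therefore
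$$\langle|Z_L|^2\rangle=q(L)+o(1),\qquad\langle|Z_L|^4\rangle\le2q(L)^2+o(1).$$
So, uniformly for good $L$ and large $R$,
$$\langle|\Phi(n_xL)|^2\rangle\ge q(L)-o(1)(1+q(L)),\qquad\langle|\Phi(n_xL)|^4\rangle\le16q(L)^2+1.\tag{5.4}$$

*Step 3: conclusion.* By (2.2), $\mu(q^2)\ll1$. By (5.1), $\hat\phi(0)=o(1)$, so (2.2) also gives $\|\Phi\|_2^2=\mu(q)+o(1)$.

On the probability space $X\times[0,\tau]$, the variable $\Xi=|\Phi(n_xL)|$ has the same law as $|\Phi|$. The first bound in (5.4), Cauchy–Schwarz and Step 1 give
$$\mathbb E[\Xi^2;\,L\text{ bad}]=\|\Phi\|_2^2-\mathbb E[\Xi^2;\,L\text{ good}]\le\mu(q\mathbf 1_{\rm bad})+o(1)\le C\sqrt\varepsilon+o(1).$$
The second bound in (5.4) gives
$$\mathbb E[\Xi^2;\,\Xi>\Lambda,\ L\text{ good}]\le C\Lambda^{-2}.$$
The constant $C$ does not depend on $\varepsilon$, and $\varepsilon$ was arbitrary. ∎

### 5.3 Completion of Theorems 1 and 2(a)

Put $T=12RW$. Let $\kappa$ be the density of the random vector $R\,k\,e^{Y/T}e_d$, where $Y$ has law $\eta$ and $k\in K$ is independent and uniform.

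The map $Y\mapsto T(e^{Y/T}e_d-e_d)$ tends smoothly to the linear surjection $Y\mapsto Ye_d$ as $T\to\infty$. So $e^{Y/T}e_d$ has density $O(T^d)$, supported within distance $1/T$ of $e_d$. Averaging over $K$ and dilating by $R$ shows that $\kappa\ll TR^{-d}$ and that $\kappa$ is supported in $\big||v|-R\big|\le1/(12W)$. Hence
$$\|\kappa\|_2\ll T^{1/2}R^{-d/2}\ll A.$$

For $b\in L^2(\mu)$ put $\ell(b)=\int\kappa\,P(b-\mu(b))$. This functional has three properties.

- By (2.4), $|\ell(b)|\ll A\|b\|_2$.
- By Lemma 5.1, $\ell(\operatorname{Re}\Phi^*)\gg A$.
- If $b$ is bounded and $K$-invariant, then $\ell(b)=\nu_R(\mathcal A_Tb)-\mu(\mathcal A_Tb)$, because $g_*\nu_v=\nu_{gv}$.

By Lemma 5.2, there is a fixed $\Lambda$ such that $b=\operatorname{Re}\Phi^*\cdot\mathbf 1_{|\Phi^*|\le\Lambda}$ satisfies $\ell(b)\gg A$ for all large $R$ and all $1\le W\le R^\delta$. Put $f^W=\Lambda^{-1}\mathcal A_Tb$. This function is smooth and $K$-invariant, and
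$$\|f^W\|_\infty\le1,\qquad\|f^W\|_{C^\alpha}\ll(RW)^\alpha\ \text{ for each }\alpha>0,\qquad\nu_R(f^W)-\mu(f^W)\gg W^{1/2}R^{-(d-1)/2}.$$

Taking $W=1$ gives $D_\alpha(R)\gg R^{-(d-1)/2-\alpha}$ for every $\alpha>0$. The case $\alpha=1$, with Kantorovich duality, completes the proof of Theorem 1.

For $\alpha=\frac12$, let $f=\sum_W(RW)^{-1/2}f^W$, where $W$ runs over the powers of $2$ in $[1,R^\delta]$. Then $\|f\|_\infty\ll1$. At two points at distance $r$, the values of $f$ differ by
$$\ll\sum_W(RW)^{-1/2}\min(1,RWr)\ll r^{1/2}.$$
So $\|f\|_{C^{1/2}}\ll1$. Each of the $\gg\log R$ summands contributes $\gg R^{-d/2}$ to $\nu_R(f)-\mu(f)$. Hence $D_{1/2}(R)\gg R^{-d/2}\log R$. ∎

### 5.4 Proof of Theorem 2(c)

Choose a radial $\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\phi\ge0$ and $\tilde\phi(\rho)\ne0$. A bump concentrated near radius $1$ will do. Choose $\chi_n\in C_c^\infty(\mathcal M)$ with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise, and put $b_n=\chi_nE\phi$.

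By (2.3), the functions $P(b_n-\mu(b_n))$ are uniformly bounded. By (2.4), they converge to $2\phi$ in $L^2(\mathbb R^d)$. Since $0<\operatorname{Re}\rho<d/2$, their Mellin transforms at $\rho$ converge to $2\tilde\phi(\rho)\ne0$.

Fix a large $n$ and put $f=b_n^*\in C_c^\infty(\mathcal M)$. Then $f-\mu(f)$ is a multiple of a $1$-regular function. In the notation of Section 4 it has $M(\rho)\ne0$.

Let $F(r)=\nu_r(f)-\mu(f)$. By (4.3) and (4.9), the Mellin transform of $F$ equals $B(s)/\zeta(d-s)$ for $d/2<\sigma<d-1$. This function is meromorphic for $d/2<\sigma<d$. It has a pole at $s_0=d-\rho$, because $\gamma(s_0)\zeta(s_0)M(\rho)\ne0$.

Suppose that $F(r)=o(r^{-\operatorname{Re}s_0})$ as $r\to\infty$. Then the Mellin integral of $F$ is holomorphic for $0<\sigma<\operatorname{Re}s_0$, and its value at $s_0-\varepsilon$ is $o(1/\varepsilon)$ as $\varepsilon\downarrow0$. This contradicts the pole. ∎

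## 6. Proof of Theorem 3

Let $\|f\|_{C^\alpha}\le1$ and $\mu(f)=0$, and decompose $f$ by Lemma 3.1. By (3.2),
$$|\nabla^nS(f_T^*)(\xi)|\ll T^n|\xi|^{-n}\qquad(n\le d+1).$$
Split $S(f_T^*)$ with a smooth cutoff at $|\xi|\asymp\lambda$. The inner part has $L^1$ norm $O(\lambda^d)$. The derivatives of order $d+1$ of the outer part have $L^1$ norm $O(T^{d+1}/\lambda)$. By (2.5) and the continuity of $Sf_T$,
$$|Sf_T(v)|\ll\lambda^d+T^{d+1}\lambda^{-1}|v|^{-d-1}.$$
Take $\lambda=T/|v|$, and combine the result with the trivial bound $|Sf_T|\ll1$. Then (2.5) gives
$$|\nu_v(f_T)|\ll\sum_kk^{-d}\min\{1,(kT/|v|)^d\}\ll\min\{1,(T/|v|)^{d-1}\}.$$
Multiplying by $T^{-\alpha}$ and summing over dyadic $T$ gives $O(|v|^{-\alpha})$, since $0<\alpha<d-1$.

For the lower bound, fix $c\in(0,1)$ such that a ball of radius $c$ has volume at most $\frac12$. Let $b$ be the indicator function of the set of lattices with no primitive vector within distance $c$ of $v$. Take $T=|v|/c$ and $\eta\ge0$. As in §5.1, we have $\mu(\mathcal A_Tb)\ge\frac12$ and $\nu_v(\mathcal A_Tb)=0$, while $\|\mathcal A_Tb\|_{C^\alpha}\ll|v|^\alpha$. ∎
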